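\documentclass[showpacs,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Drive-enhanced diffusion of a spatially extended condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{05.40.-a, 02.50.Ey, 64.60.-i}

\begin{abstract}
We study the extended condensate of the Evans--Hanney--Majumdar mass transport model on a ring of $L$ sites. We prove that above the critical density there is a single condensate with a deterministic profile of width $\sim L^{1/2}$, and we determine how it moves. Although a finite current flows through it, its drift velocity is smaller than any power of $1/L$. It diffuses instead, with a diffusion constant $L^{-1/2+o(1)}$. For symmetric hopping the steady state is the same, but the diffusion constant falls to order $L^{-3/2}$, with an amplitude that we compute exactly. The enhancement is due to an almost conserved quantity which acts as the momentum of the condensate.
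\end{abstract}

\maketitle

When a conserved mass is transported stochastically between the sites of a lattice, a finite fraction of it may collect in a vanishing fraction of space. Such condensates are used to model traffic jams, granular clusters and hubs in networks \cite{EH05}. A condensate breaks translation invariance, so one wants to know both its shape and how its position evolves. In the zero-range process, whose steady state factorises over sites, it occupies one site and relocates by rare jumps \cite{ZRP}. In driven models with spatial correlations it can instead drift steadily, and Hirschberg, Mukamel and Sch\"utz have argued that such drift is generic \cite{HMS13}.

Evans, Hanney and Majumdar \cite{EHM06} introduced driven models with a correlated, pair-factorised steady state (PFSS). From simulations and a random walk argument they found a condensate extending over $\sim L^{1/2}$ sites. Waclaw, Sopik, Janke and Meyer-Ortmanns \cite{WSJM09} obtained its envelope, its fluctuations and the single-site mass distribution, assuming that the partition function splits into condensate and background factors. Szavits-Nossan, Evans and Majumdar \cite{SEM17} explained the transition through conditioned reflected random walks, and Nagel and Janke \cite{NJ16} simulated nucleation and coarsening. To our knowledge the motion of the fully formed condensate has not been determined.

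This letter has two aims. The first is to prove the static picture of Refs.~\cite{EHM06,WSJM09} with no factorisation assumption. The second and main one is to derive the drift and diffusion of the condensate from the microscopic rates. We find that the drive produces essentially no drift, but multiplies the diffusion constant by $L^{1+o(1)}$.

Consider $M$ particles on a ring, with $m_i$ of them at site $i=1,\dots,L$, and write $s_i=m_{i+1}-m_i$ for the slopes. For $J,U_0>0$ define
\begin{equation}\label{model}
w(m)=\prod_i e^{-J|s_i|+U_0\delta_{m_i,0}},\quad
u_i(m)=\frac{w(m-e_i)}{w(m)},
\end{equation}
where $e_i$ is one particle at site $i$, and $u_i=0$ if $m_i=0$. A particle hops from $i$ to $i\pm1$ with rate $(1\pm b)u_i/2$. The bias $b\in[0,1]$ may depend on $L$, and $b=1$ is the model of Ref.~\cite{EHM06}. The rates are bounded, and for every $b$ the steady state is the PFSS $w(m)/Z_{L,M}$ \cite{EHM06,WSJM09}.

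We work in the condensed phase. Let $J_c=-\ln(1-e^{-U_0})$, assume $v=J-J_c>0$, and let $M/L\to\rho>\rho_c$, where \cite{WSJM09}
\begin{equation}\label{rhoc}
\rho_c^{-1}=(e^{2v}-1)\left[e^{U_0}(1-e^{-2v})+e^{-2v}\right].
\end{equation}
Define
\begin{align}
F(\theta)&=\ln\sum_{s\in\mathbb Z} e^{-J|s|+\theta s}
=\ln\frac{\sinh J}{\cosh J-\cosh\theta},\nonumber\\
h(y)&=\frac{F(v)-F(2vy)}{2v}\quad (|y|\le\tfrac12),\label{h}
\end{align}
with $h=0$ elsewhere, and put
\begin{equation}
I_k=\int h^k dy,\quad N=M-\rho_cL,\quad W=\sqrt{N/I_1}.
\end{equation}
Thus $W$ is of order $L^{1/2}$.

An excursion is the stretch from one empty site to the next. It has a length $n$ and an area $A$, which is its mass. The condensate is the longest excursion and $x_c$ is its midpoint, with any fixed convention in ambiguous cases. Starting in the steady state, let $X(t)$ be the total displacement of $x_c$, each jump being taken the shorter way round the ring. We call a quantity \emph{negligible} if it is $O(L^{-a})$ for every $a$.

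Our results, for any fixed $\delta>0$ and $a<\infty$, are as follows. Except with negligible probability,
\begin{equation}\label{R1}
\max_i\left|m_i-Wh\!\left(\frac{i-x_c}{W}\right)\right|\le L^{1/4+\delta},
\end{equation}
which is the envelope predicted in Ref.~\cite{WSJM09}. For every bias,
\begin{equation}\label{R2}
\langle X(t)\rangle/t\quad\text{is negligible}.
\end{equation}
For large $L$ and $L^{2+\delta}\le t\le L^a$,
\begin{equation}\label{R3}
\frac{c}{W^3}+L^{-\delta}\frac{b^2}{W}\le\frac{\langle X(t)^2\rangle}{t}
\le C\left(\frac1{W^3}+\frac{b^2}{W}\right).
\end{equation}
Here and below $c$ and $C$ are positive constants independent of $L$, $t$ and $b$. If $bW\to0$, then in the same range of times
\begin{equation}\label{R4}
\frac{\langle X(t)^2\rangle}{t}=\frac{1+o(1)}{I_2}
\left[\frac{I_1}{(\rho-\rho_c)L}\right]^{3/2}.
\end{equation}
For $b=0$, moreover, the finite-dimensional distributions of $\tau\mapsto X(\tau t)(I_2W^3/t)^{1/2}$ converge to those of standard Brownian motion.

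We first prove a detailed version of (\ref{R1}). We then reduce (\ref{R2})--(\ref{R4}) to one steady-state inequality, Eq.~(\ref{key}), which is proved last.

Fix a small $\epsilon>0$ and set $\ell=\lceil L^\epsilon\rceil$ and $\Lambda=\ln^2L$. Call a configuration \emph{typical} if it has the following properties.

(i) Every excursion other than the condensate has area at most $\ell$.

(ii) The length of the condensate differs from $W$ by at most $\ell W^{1/2}$, and the left side of (\ref{R1}) is at most $\ell W^{1/2}$.

(iii) In the condensate $|s_i|\le\Lambda$, and $m_i\ge cd$ at distance $d\ge\ell$ from the nearer end.

(iv) The average of $u_i$ over any $\ell$ consecutive condensate sites with $m_i\ge2$ is within $\ell^{-1/3}$ of $1$.

(v) For every integer $|d|\le\ell^3$ there is a $j\in[\ell^3,2\ell^3]$ such that the site $j$ steps beyond the left end of the condensate and the site $j+d$ steps beyond its right end are both empty.

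We claim that atypical configurations have negligible probability. As in Ref.~\cite{SEM17} we use a reflected random walk, $m_{i+1}=\max(m_i+\xi_i,0)$, taking independent steps with law $\pi(\xi)=e^{-J|\xi|-v\xi-F(v)}$. Since $\sum_{k\ge0}e^{-J_ck}=e^{U_0}$, its transition probability is
\begin{equation}\label{T}
T(m,m')=\pi(m'-m)\,e^{U_0\delta_{m',0}}.
\end{equation}
On the ring, therefore, $w(m)=e^{LF(v)}\prod_iT(m_i,m_{i+1})$.

The stationary law of this chain is proportional to $e^{U_0\delta_{m,0}-2vm}$ and has mean (\ref{rhoc}). Its excursions are independent, their law is invariant under reversal, and $A-\rho_cn$ has mean zero. The mean of $e^{v\xi}$ is $e^{F(0)-F(v)}<1$, so $e^{vm}$ is a geometric Lyapunov function \cite{MT}. Consequently the chain, and likewise a pair of independent copies, relaxes exponentially fast and has hitting times with exponential tails.

Large excursions are handled by a linearly varying tilt, as in Refs.~\cite{DH96,PW18}. Let $\mathcal Q_n$ be the law of $n$ independent slopes with probabilities $e^{-J|s|+\theta_js-F(\theta_j)}$, where $\theta_j=v-(2j-1)v/n$. On an excursion, $\sum_j\theta_js_j=2vA/n$. Convexity of $F$ gives $\sum_jF(\theta_j)\le n[F(v)-2vI_1]$. Hence an excursion has length $n$, area $A$ and a given property $\mathcal E$ with probability at most
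\begin{equation}\label{exc}
\exp\left[U_0-\vartheta\sqrt A-\frac{2v}{n}\big(\sqrt A-n\sqrt{I_1}\big)^2\right]\mathcal Q_n(\mathcal E),
\end{equation}
where $\vartheta=4v\sqrt{I_1}$. Note also that $n\le A+1$.

To bound $Z_{L,M}$ from below we build a condensate from two halves. Draw slopes with tilts $\theta_j=v-(2j-1)v/W$. Their partial sums $m_j$ have mean $Wh(j/W-\frac12)+O(1)$. Stop at the first $k$ for which $A=2\sum_{j<k}m_j+m_k$ reaches $N$. By the exponential Chebyshev and Kolmogorov inequalities, with probability at least $c$ the walk stays positive and within $CW^{1/2}$ of its mean for $1\le j\le3W/4$. In that case $k=W/2+O(W^{1/2})$, $m_k=Wh(0)+O(W^{1/2})$ and $A=N+O(W)$.

Some such triple $(k,m_k,A)$ has probability at least $L^{-C}$. Two walks with this triple, joined back to back, form an excursion of length $2k$ and area $A$. Removing the tilt multiplies the probability of each half by the exponential of
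\begin{equation}\label{half}
\sum_{j\le k}[F(\theta_j)-F(v)]+(2k-W)\frac{vm_k}{W}-\frac{vA}{W}.
\end{equation}
The sum equals $-vI_1W-(2k-W)vh(0)+O(1)$, so (\ref{half}) is $-\vartheta\sqrt N/2+O(1)$.

By Chebyshev's inequality, the remaining $L-2k$ steps end at zero and carry mass $\rho_cL+O(W)$ with probability at least $c$. One such value of the mass has probability at least $c/W$. The total is then $M+O(W)$. We correct it by adding or removing a bounded number of horizontal layers in the middle half of the large excursion, each costing at most a factor $e^{2J}$. Therefore
\begin{equation}\label{Zlow}
Z_{L,M}\ge L^{-C}e^{LF(v)-\vartheta\sqrt N}.
\end{equation}

We now compare all configurations with (\ref{Zlow}). Those with no empty site have total weight at most $e^{LF(0)}$ and can be discarded. The rest consist of at most $L$ excursions with $\sum(A-\rho_cn)=N$. Let $A_1\ge A_2\ge\dots$ be the areas exceeding $\ell$, and let $S$ be their sum. The small excursions must supply $\sum(A-\rho_cn)\ge N-S$. For $\mu=2\vartheta/\sqrt N$, expansion to second order shows that $e^{\mu(A-\rho_cn)}\mathbf 1_{A\le\ell}$ has mean $1+O(1/L)$. The small excursions thus contribute at most $Ce^{-\mu(N-S)_+}$. Furthermore
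\begin{align*}
\sum_k\sqrt{A_k}&\ge\sqrt S+\frac12\sum_{k\ge2}\sqrt{A_k},\\
\vartheta\sqrt S+\mu(N-S)_+&\ge\vartheta\sqrt N+\vartheta\big|\sqrt S-\sqrt N\big|.
\end{align*}
By (\ref{exc}) and (\ref{Zlow}), the steady-state probability of the list $A_1,A_2,\dots$ is at most
\begin{equation}\label{list}
L^Ce^{-\vartheta|\sqrt S-\sqrt N|}\prod_{k\ge2}\left(L^Ce^{-\vartheta\sqrt{A_k}/2}\right).
\end{equation}
The powers of $L$ account for the origin, the number of excursions, and the places and lengths of the large ones.

Summing (\ref{list}) shows that, up to negligible probability, there is exactly one large excursion and $|\sqrt{A_1}-\sqrt N|\le\Lambda$. The Gaussian factor in (\ref{exc}) then gives $|n-W|\le\Lambda W^{1/2}$. In this calculation we may also single out the $\ell^4$ small excursions on each side of the large one, since they change $\sum(A-\rho_cn)$ by $O(\ell^5)=o(1/\mu)$. So any event concerning the condensate and these neighbours has negligible probability if it does so under $\mathcal Q_n$ with independent neighbours, uniformly in such $n$.

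Under $\mathcal Q_n$ the slopes have uniform exponential tails and the mean profile is $nh(j/n-\frac12)+O(1)$. Bernstein's inequality, applied from either end, gives (ii) and (iii). For $m_i\ge2$ the rate $u_i$ is a bounded function of two adjacent slopes, with mean $e^{2v/n}$. Hoeffding's inequality for the even and the odd sites gives (iv). Property (v) follows from the exponential tail of the time two independent chains take to be empty together. This proves the claim, and hence (\ref{R1}). The same holds with $M-1$ particles.

We turn to the dynamics. A hop across the bond $(i,i+1)$ connects $\eta+e_i$ and $\eta+e_{i+1}$, where $\eta$ has $M-1$ particles. By (\ref{model}), the stationary probability fluxes in the two directions are $(1\pm b)w(\eta)/(2Z_{L,M})$. Let $\langle\cdot\rangle'$ be the steady-state average over $\eta$, and let $z=Z_{L,M-1}/Z_{L,M}$. The identity
\[
\Big\langle\sum_iu_i\mathbf 1_{m_i>\ell^2}\Big\rangle=z\Big\langle\sum_i\mathbf 1_{\eta_i\ge\ell^2}\Big\rangle'
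\]
shows that $z\to1$, since both averages are $W[1+o(1)]$ by (i)--(iv).

If $d_i(\eta)$ is the displacement of $x_c$ in the hop $\eta+e_i\to\eta+e_{i+1}$, then
\begin{equation}\label{wind}
\langle X(t)\rangle/t=bz\Big\langle\sum_id_i(\eta)\Big\rangle'.
\end{equation}
The sum is $L$ times the number of turns that $x_c$ makes when one extra particle is carried round the frozen configuration $\eta$. For typical $\eta$ this particle never displaces $x_c$ by more than $\ell+1$, so the sum vanishes. This proves (\ref{R2}).

For the fluctuations we need a smoother coordinate than $x_c$. Take a smooth, odd, compactly supported $\Phi$ with $\gamma=\int\Phi'h\,dy>0$, and let
\[
G(x)=\sum_i\Phi\!\left(\frac{i-x}{W}\right)m_i .
\]
Suppose that $m=\eta$ or $m=\eta+e_i$ with $\eta$ typical. By (ii), $G(x_c)=O(\ell W^{3/2})$, and $G'(x)=-\gamma W[1+o(1)]$ for $|x-x_c|\le W^{3/4}$. So $G$ has a unique zero $R(m)$ in this range, and $R-x_c=O(\ell W^{1/2})$.

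Put $r_i(\eta)=R(\eta+e_i)-R(\eta)$ for typical $\eta$, put $r_i=0$ otherwise, and let $\varphi_i=r_{i+1}-r_i$. For typical $\eta$ the mean value theorem gives
\begin{equation}\label{phi}
r_i=O(W^{-1}),\qquad
\varphi_i=\frac{\Phi'((i-x_c)/W)+o(1)}{\gamma W^2},
\end{equation}
and both vanish for $|i-x_c|>CW$.

Let $\Delta_t$ be the sum of $\pm\varphi_i(\eta)$ over the hops up to time $t$, the sign being the direction of the hop. If all these hops have typical $\eta$, then $X(t)-\Delta_t=O(\ell W^{1/2})$. For $t\le L^a$ the expected number of other hops is negligible, while the total number of hops is dominated by a Poisson variable of mean $CLt$. Hence
\begin{equation}\label{XD}
\langle(X(t)-\Delta_t)^2\rangle\le C\ell^2W.
\end{equation}
This is $o(t/W^3)$ when $t\ge L^{2+\delta}$ and $2\epsilon<\delta$, so it suffices to study $\Delta_t$.

Call a function $\psi_i(\eta)$ of a bond and of $\eta$ a field, and define
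\[
(\psi,\psi')=z\Big\langle\sum_i\psi_i\psi'_i\Big\rangle',\qquad\|\psi\|^2=(\psi,\psi).
\]
A function $f(m)$ gives the fields $\nabla_if=f(\eta+e_{i+1})-f(\eta+e_i)$ and $\bar f_i=\frac12[f(\eta+e_{i+1})+f(\eta+e_i)]$. Likewise let $\bar r_i=\frac12(r_i+r_{i+1})$.

We use the martingale approach to additive functionals \cite{KLO}. Let $Y_t(m)$ be the mean of $\Delta_t$ starting from $m$, and put $\omega_t=\varphi+\nabla Y_t$. Note that $|Y_t|\le CLt$, and that $\omega_t$ sums to zero round the ring for every $\eta$. The martingale $\Delta_\tau+Y_{t-\tau}(m(\tau))$ has jumps $\pm\omega_{t-\tau}$, so
\begin{equation}\label{mart}
\langle\Delta_t^2\rangle=\langle Y_t^2\rangle+\int_0^t\|\omega_\tau\|^2d\tau .
\end{equation}
The backward equation for $Y_t$ states that, for any $f$,
\begin{equation}\label{back}
\langle f\,\partial_tY_t\rangle=\big(b\bar f-\tfrac12\nabla f,\ \omega_t\big).
\end{equation}
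Taking $f=1$ gives $\langle Y_t\rangle=0$.

Now take $f=Y_t$. Summation by parts round the ring gives $(\bar Y_t,\omega_t)=-(\bar r,\omega_t)$ and $(\bar r,\varphi)=0$. Combining (\ref{mart}) and (\ref{back}), we find
\begin{equation}\label{exact}
\langle\Delta_t^2\rangle=\int_0^t(\varphi-2b\bar r,\ \omega_\tau)\,d\tau .
\end{equation}
The Cauchy--Schwarz inequality and (\ref{mart}) then yield
\begin{equation}\label{upper}
\langle\Delta_t^2\rangle\le t\left(\|\varphi\|^2+4b^2\|\bar r\|^2\right).
\end{equation}
By (\ref{phi}), $\|\bar r\|^2\le C/W$ and $W^3\|\varphi\|^2\to\gamma^{-2}\int\Phi'^2dy$. This proves the upper bound in (\ref{R3}). Although $\Phi'$ must have zero integral, it can be taken arbitrarily close to $h$ in mean square by spreading its negative part thinly. This proves the upper bound in (\ref{R4}).

The lower bounds use the quantity
\begin{equation}
\Pi(m)=\sum_i\sum_{n<m_i}\chi(n),\qquad\chi(n)=n\,\mathbf 1_{n\ge H},
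\end{equation}
where $H=\ell^2$. It is essentially $\frac12\sum m_i^2$ over the condensate. Adding a particle at $i$ changes it by $\chi_i=\chi(\eta_i)$. Writing $\bar\chi_i=\frac12(\chi_i+\chi_{i+1})$, we obtain from (i)--(iii) and (\ref{phi})
\begin{gather}
(\bar\chi,\varphi)\to1,\qquad\|\bar\chi\|^2=I_2W^3[1+o(1)],\nonumber\\
\|\nabla\Pi\|^2\le\ell W,\qquad{\rm Var}\,\Pi\le C\ell^2W^5.\label{norms}
\end{gather}
The central estimate is that, for every $a$, all large $L$ and all $f$,
\begin{equation}\label{key}
|(\bar\chi,\nabla f)|\le\ell^\kappa W^{1/2}\|\nabla f\|+L^{-a}\max|f| .
\end{equation}
Here and below $\kappa$ denotes an absolute exponent, which may change from line to line but does not depend on $\epsilon$ or $a$. The inequality improves on Cauchy--Schwarz by almost a factor $W$, and expresses the near conservation of $\Pi$ by the drive.

Assume (\ref{key}) for the moment and apply it to $f=Y_\tau$, using $\|\nabla Y_\tau\|\le\|\omega_\tau\|+CW^{-3/2}$. For small $\epsilon$, and uniformly for $\tau$ up to any fixed power of $L$,
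\begin{equation}\label{low}
(\bar\chi,\omega_\tau)\ge1-o(1)-\ell^\kappa W^{1/2}\|\omega_\tau\| .
\end{equation}
The left side is at most $\|\bar\chi\|\,\|\omega_\tau\|$, so $\|\omega_\tau\|^2\ge[1-o(1)]/(I_2W^3)$. With (\ref{mart}) this completes (\ref{R4}) and gives $\langle\Delta_t^2\rangle\ge ct/W^3$ for every $b$.

Next put $f=\Pi$ in (\ref{back}). Since $\bar\Pi_i=\Pi(\eta)+\bar\chi_i$ and $\omega_\tau$ sums to zero,
\[
{\rm Cov}(\Pi,Y_t)=\int_0^t\big(b\bar\chi-\tfrac12\nabla\Pi,\ \omega_\tau\big)\,d\tau .
\]
Inserting (\ref{low}), and using (\ref{norms}), (\ref{mart}) and Cauchy--Schwarz, we get
\begin{equation}\label{lower}
bt\le C\left[\ell W^{5/2}+\ell^\kappa(Wt)^{1/2}\right]\langle\Delta_t^2\rangle^{1/2}.
\end{equation}
For $t\ge W^4$ this gives $\langle\Delta_t^2\rangle\ge c\,\ell^{-2\kappa}b^2t/W$. As $\epsilon$ is arbitrary, (\ref{R3}) follows. Bounding transport from below by an almost conserved quantity is an idea familiar from Hamiltonian systems \cite{Mazur}.

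For the Brownian limit at $b=0$, let $\mathcal M_t$ be the martingale obtained by subtracting from $\Delta_t$ its integrated drift. Then $\langle\Delta_t\mathcal M_t\rangle=\int_0^t(\varphi,\omega_\tau)d\tau$, so (\ref{exact}) gives
\[
\langle(\Delta_t-\mathcal M_t)^2\rangle=t\|\varphi\|^2-\langle\Delta_t^2\rangle .
\]
This is $o(t/W^3)$ if $\Phi'\to h$ in mean square sufficiently slowly as $L\to\infty$. The jumps of $\mathcal M_t$ tend to zero. By (\ref{phi}), (iv) and the boundedness of the rates, its predictable quadratic variation is $[1+o(1)]\,t/(I_2W^3)$ in mean. The martingale central limit theorem \cite{KLO} and (\ref{XD}) give the stated limit.

It remains to prove (\ref{key}). Let $f_{\rm o}$ be the part of $f$ that is odd under reflection of the ring. Then $(\bar\chi,\nabla f)=(\chi,\nabla f_{\rm o})$ and $\|\nabla f_{\rm o}\|\le\|\nabla f\|$. We may therefore take $f$ odd and replace $\bar\chi$ by $\chi$. For any field, $(\psi,\nabla f)=\langle f\,{\rm div}\,\psi\rangle$, where
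\begin{equation}\label{div}
{\rm div}\,\psi(m)=\sum_iu_i(m)\,(\psi_{i-1}-\psi_i)(m-e_i).
\end{equation}
In the spirit of the non-gradient method \cite{KL}, we shall construct a small field $\lambda$ with almost the same divergence as $\chi$, except at the two edges of the condensate. We then show that the two edges nearly cancel.

Introduce one variable $y_i$ for each slope, and let $\zeta_i=y_{i-1}/y_i$. To a monomial associate the function
\begin{equation}\label{bracket}
\Big[\prod_iy_i^{n_i}\Big]=\prod_ie^{J|s_i|-J|s_i-n_i|},
\end{equation}
and extend this linearly to Laurent polynomials $\Psi$. The bracket is multiplicative for factors with no variable in common. For $m_i\ge2$ it satisfies $[\zeta_i\Psi](m)=u_i(m)[\Psi](m-e_i)$. Hence, where the masses are at least $2$, the function $[(\zeta_{l+1}-\zeta_l)\Psi]$ is the divergence of the field equal to $[\Psi]$ on the bond $(l,l+1)$ and zero elsewhere.

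Let $g_k={\rm sgn}(k)e^{-J|k|}$. Summing geometric series gives $s_i=\sum_{k\ne0}g_k[y_i^k]$. Where the masses exceed $H$, the $i$th term of ${\rm div}\,\chi$ is therefore
\begin{equation}\label{site}
-u_i(s_{i-1}-1)=-s_{i-1}-\sum_{k\neq0}g_k\big[y_{i-1}^k(\zeta_i-1)\big].
\end{equation}
By (iii), the terms with $|k|>2\Lambda$ are negligible in a typical configuration. From now on $|k|\le2\Lambda$.

Fix an integer $\nu>3(a+2)/\epsilon$. Let $Q_k$ be the Taylor polynomial of degree $\nu$ of $(\zeta-1)/(1-\zeta^{-k})$ at $\zeta=1$. Then
\begin{equation}
\zeta-1=(1-\zeta^{-k})Q_k(\zeta)+(\zeta-1)^\nu V_k(\zeta),
\end{equation}
where $V_k$ is a Laurent polynomial with exponents between $0$ and $-k$. The coefficients of $Q_k$ and $V_k$ grow at most polynomially in $|k|$. Define the block averages $\zeta_{i,p}=\ell^{-1}\sum_{j=1}^\ell\zeta_{i+2p\ell+j}$. Since $y_{i-1}^k\zeta_i^{-k}=y_i^k$, we have
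\begin{multline}\label{alg}
y_{i-1}^k(\zeta_i-1)=y_{i-1}^kQ_k(\zeta_i)-y_i^kQ_k(\zeta_{i+1})\\
+y_{i-1}^kV_k(\zeta_i)\prod_{p=1}^\nu(\zeta_{i,p}-1)
+\sum_l(\zeta_{l+1}-\zeta_l)\Psi_{ikl}.
\end{multline}
The last sum runs over $i\le l\le i+(2\nu+1)\ell$. It collects the errors made in replacing $Q_k(\zeta_i)$ by $Q_k(\zeta_{i+1})$, and the $\nu$ factors $\zeta_i-1$, one at a time, by $\zeta_{i,p}-1$. Here we use that $\zeta_{i,p}-\zeta_i$ is a combination of the $\zeta_{l+1}-\zeta_l$ with coefficients in $[0,1]$.

Every monomial in $\Psi_{ikl}$, $y_{i-1}^kQ_k(\zeta_i)$ and $y_{i-1}^kV_k(\zeta_i)$ has $\sum_j|n_j|\le|k|+C$. After multiplication by $g_k$, the brackets of these polynomials are thus bounded by a power of $\Lambda$, whatever the slopes. This power depends on $\nu$, but it is $L^{o(1)}$.

The bracket of the product term in (\ref{alg}) factorises, and $[\zeta_{i,p}]$ is a block average of hop rates. By (iv), this term contributes at most $L^{o(1)}\ell^{-\nu/3}=o(L^{-a-1})$ to (\ref{site}). To this accuracy (\ref{site}) equals $B_{i+1}-B_i+{\rm div}\,\lambda^{(i)}$, where
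\begin{align*}
B_i&=-m_{i-1}+\sum_kg_k\big[y_{i-1}^kQ_k(\zeta_i)\big],\\
\lambda^{(i)}_l&=-\sum_kg_k[\Psi_{ikl}].
\end{align*}

Now multiply $B_i$ by $\mathbf 1_{m_i\ge H}$ and $\lambda^{(i)}$ by $\mathbf 1_{\eta_i\ge H}$, keeping the same names, and put $\lambda=\sum_i\lambda^{(i)}$. This field is bounded by $\ell L^{o(1)}$, and for typical $\eta$ it is supported on at most $2W$ bonds. Hence
\begin{equation}\label{lam}
\|\lambda\|^2\le\ell^3W .
\end{equation}
Let $\Gamma_i$ be the $i$th term of ${\rm div}\,\chi$ minus $(B_{i+1}-B_i+{\rm div}\,\lambda^{(i)})$. Then ${\rm div}(\chi-\lambda)=\sum_i\Gamma_i$ exactly. Each $\Gamma_i$ is bounded by a power of $L$, and is the same function of the masses within distance $C\ell$ of $i$.

In a typical configuration, $\Gamma_i=0$ if $m_i<H-2\Lambda$, and $\Gamma_i=o(L^{-a-1})$ if $m_i>H+2\Lambda$. By (iii), the remaining sites lie within $CH$ of the ends of the condensate. At these sites $|\Gamma_i|\le CH$, and all the masses on which $\Gamma_i$ depends lie strictly between $H/2$ and $2H$.

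To treat these edge terms, define the \emph{core} as the longest run of sites with $m_i\ge2H$. Let $\alpha_j$ and $\beta_j$, $1\le j\le\ell^4$, be the masses $j$ steps to the left and to the right of the core. For typical configurations we have shown that
\begin{equation}\label{edges}
{\rm div}(\chi-\lambda)=E_1(\alpha)+E_2(\beta)+o(L^{-a}).
\end{equation}
The functions $E_1$ and $E_2$ depend on a string only up to its first zero, and may be taken bounded by $CH^2$.

Let $j_0$ be the first index with $\alpha_j=\beta_j=0$, and let $\sigma$ exchange $\alpha_j$ and $\beta_j$ for $j\le j_0$. Consider the configurations in which $j_0\le3\ell^3$, the core has fewer than $2W$ sites, and the core is the only run of $m_i\ge2H$ longer than $\ell^4$. This set is invariant under reflection, and by (i)--(iii) and (v) it contains all typical configurations. On it, $\sigma$ is an involution that preserves the mass. It also preserves $w$, because $\alpha_1$ and $\beta_1$ are both below the end masses of the core.

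Reflection also exchanges $\alpha$ and $\beta$, and $f$ is odd. Averaging over this set therefore gives
\[
\langle fE_1(\alpha)\rangle=-\langle fE_1(\beta)\rangle=-\langle(f\circ\sigma)E_1(\alpha)\rangle,
\]
and similarly for $E_2$. So the edge terms contribute at most $CH^2\langle|f-f\circ\sigma|\rangle$. In view of (\ref{lam}) and (\ref{edges}), the inequality (\ref{key}) follows from
\begin{equation}\label{swap}
\langle|f-f\circ\sigma|\,\mathbf 1_{\rm typical}\rangle\le\ell^\kappa W^{1/2}\|\nabla f\|,
\end{equation}
which we now prove up to a negligible multiple of $\max|f|$.

We use the method of canonical paths \cite{JS89}, joining $m$ to $\sigma m$ through configurations of comparable weight. Regard $\alpha$ and $\beta$ as reflected walks started at height $2H$, with steps $\xi_j$ and $\xi'_j$. A step that lands on zero is fixed by $m$ only up to its overshoot below zero. We draw these overshoots independently from their geometric conditional law. By (\ref{T}), the joint weight of $(m,\xi,\xi')$ is then
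\begin{equation}\label{joint}
w_{\rm out}\prod_{j\le\ell^4}\pi(\xi_j)\pi(\xi'_j),
\end{equation}
where $w_{\rm out}$ depends only on the masses outside the strings and on their last entries. Summing (\ref{joint}) over the overshoots returns $w(m)$.

For typical $m$, both strings are bounded by $CH\Lambda$, and by (i) each has at least $c\ell^3$ zeros after $j_0$. Up to negligible probability, all overshoots are at most $\Lambda$, and those after $j_0$ add up to at least $c\ell^3$ in each string. We restrict to this event.

Exchange $\xi_j$ and $\xi'_j$ successively for $j=1,\dots,j_0$. This turns $m$ into $\sigma m$. Two reflected walks driven by the same steps never move further apart, and the overshoots of the lower one reduce their gap. Since $\ell^3\gg H\Lambda$, each intermediate string has rejoined the original by its last entry, so $w_{\rm out}$ does not change.

Carry out each exchange in at most $C\ell$ unit moves $(\xi_j,\xi'_j)\to(\xi_j\pm1,\xi'_j\mp1)$. By monotonicity the last entries are again unchanged. Since $\pi$ is log-concave, (\ref{joint}) never falls below its initial value. A unit move raises one string by $1$ on an interval and lowers the other by $1$ on an interval, either of which may be empty. Make these changes one site at a time.

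To conserve mass, compensate each single-site change in the middle of the core. Keep the accumulated compensation $\pm n$ as a layer of height $\pm1$ on the first $n$ sites to the right of the core's midpoint. Here $n\le\ell^7\ll W$. We now have a path of at most $\ell^\kappa$ steps. Each step has the form $\eta+e_i\to\eta+e_{i'}$ with $|i-i'|\le W$, and so changes $f$ by at most
\begin{equation}\label{step}
W^{1/2}\Big(\sum_l|\nabla_lf(\eta)|^2\Big)^{1/2}.
\end{equation}

Finally we bound the weight of the paths that use a given $\eta$ at a given step. Let $\tilde m$ be $m$ with each string replaced by the higher of its two versions, before and after the current unit move. Its steps differ by one unit from those of a stage of the path, so its joint weight is at least $e^{-J-v}$ times the initial one.

The configuration $\eta$ is obtained from $\tilde m$ by lowering at most one interval in each string and by adding the layer in the core. Lowering cannot lose a factor $e^{U_0}$, so $w(\eta)\ge e^{-6J}w(\tilde m)$. The first step of each string stays negative, so the position of the core can be read off from $\eta$. Thus $\eta$ determines $\tilde m$ up to $\ell^\kappa$ choices of the intervals and the layer. In turn, $\tilde m$ and its steps determine $(m,\xi,\xi')$ up to $\ell^\kappa$ choices of $j$ and of the original pair $(\xi_j,\xi_j')$.

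Summing over the overshoots of $\tilde m$, we find that these paths have total weight at most $\ell^\kappa w(\eta)$. Multiplying by (\ref{step}), summing over $\eta$ and over the steps, and applying Cauchy--Schwarz gives (\ref{swap}). This completes the proof of (\ref{key}), and with it that of (\ref{R3}) and (\ref{R4}).

The bound (\ref{lower}) suggests a simple physical picture. In the driven system the condensate behaves like a massive Brownian particle whose momentum is the fluctuation of $\Pi$. This fluctuation is of order $W^{5/2}$ and is associated with a velocity of order $bW^{-5/2}$. The hops change $\Pi$ diffusively at a rate of order $W$, so the velocity persists for a time $W^4$. The resulting diffusion constant is $b^2W^{-5}\times W^4=b^2/W$. Without drive, a displacement by one site requires about $m_i$ particles to cross each bond $i$ by chance, which gives the much smaller value $1/\sum_im_i^2$ in (\ref{R4}).

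In summary, the extended condensate of the PFSS has a deterministic shape and, despite the correlations in the steady state, a negligible drift. Its root mean square displacement reaches the size of the ring in a time $L^{5/2+o(1)}$ for any fixed nonzero bias, against a time of order $L^{7/2}$ for symmetric hopping. The crossover occurs at a bias $L^{-1/2+o(1)}$, and no steady-state weight is affected by it.

We have not removed the factor $L^{-\delta}$ in (\ref{R3}), nor computed the amplitude in the driven case. It would also be of interest to treat other interactions. The winding argument (\ref{wind}) applies to any PFSS with rates of the form (\ref{model}) whose condensate cannot be relocated by one added particle. Our proof of (\ref{key}), in contrast, uses the exponential form of the interaction.

\end{document}
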